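\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\bk}{\mathbf k}
\newcommand{\bm}{\mathbf m}
\newcommand{\vol}{\operatorname{vol}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Refactorization and multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

An index of weight $n$ is a sequence $\bk=(k_1,\dots,k_l)$ of positive
integers with sum $n$. For $N\geq 1$, its multiple harmonic sum is
$$
\zeta_N(\bk)=\sum_{0<m_1<\cdots<m_l<N}\frac{1}{m_1^{k_1}\cdots m_l^{k_l}}.
$$
The index is admissible if $k_l\geq 2$, and then $\zeta_N(\bk)$ converges to
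the multiple zeta value $\zeta(\bk)$ as $N\to\infty$. The empty index counts
as admissible and has value $1$. To an admissible index we attach the word
$e_1\cdots e_n=yx^{k_1-1}\cdots yx^{k_l-1}$ in two letters $x,y$. Termwise
integration of geometric series gives the classical formula
\begin{equation}
\label{eq:integral}
\zeta(\bk)=\int_{\Delta_n}\prod_{j=1}^n\omega_{e_j}(s_j)\,ds_1\cdots ds_n,
\qquad \omega_x(s)=\frac1s,\quad \omega_y(s)=\frac1{1-s},
\end{equation}
where $\Delta_n=\{0<s_1<\cdots<s_n<1\}$.

Let $L_n\subset\mathbf R$ be the $\Q$-span of the multiple zeta values of
weight $n$, and let $\Lambda_n$ be their $\Z$-span. The expected size of $L_n$
is as follows \cite{Z}.

\begin{conjecture}[Zagier]
The dimension of $L_n$ is the number $d_n$ given by
$$
\sum_{n\geq 0}d_nt^n=\frac{1}{1-t^2-t^3}.
$$
\end{conjecture}

We give a short elementary proof of the upper bound.

\begin{theorem}[Main Theorem]
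For every $n\geq 0$, one has $\dim_{\Q}L_n\leq d_n$.
\end{theorem}

This theorem is due to Terasoma \cite{T} and to Goncharov and Deligne
\cite{G,DG}. Brown \cite{Br} then proved Hoffman's conjecture \cite{Ho} that the
values with all $k_i\in\{2,3\}$ span $L_n$. These proofs rest on mixed Tate
motives and on Borel's computation of $K$-groups.

Two proofs without motives have appeared recently, both by reduction modulo
$2$. One is OpenAI's bound for the Grothendieck--Teichm\"uller Lie algebra
\cite{O}, simplified in \cite{W,ES}. It reaches multiple zeta values through
Drinfeld's theory of associators. The other, which is the closest to this
paper, is due to Hirose \cite{Hi}. Using the confluence relations of \cite{HS},
duality and shuffle regularization, he constructs a system of relations that
is triangular modulo $2$. Seki \cite{S} gave a self-contained version, in which
the necessary confluence relations and duality are proved by finite sums.

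The proof below takes only \eqref{eq:integral} from the theory of multiple
zeta values. It needs no associator or confluence relations, no shuffle
product, duality or regularization, and no ordering of the indices. We prove
two statements.
\begin{enumerate}
\item[(A)] The group $\Lambda_n$ is generated by the $\zeta(\bk)$ with all
$k_i\geq2$.
\item[(B)] If $\bk$ has weight $n$, all $k_i\geq 2$ and some $k_i\geq 4$, then
$\zeta(\bk)\in2\Lambda_n$.
\end{enumerate}
Together they leave $d_n$ generators of $\Lambda_n/2\Lambda_n$, and the Main
Theorem follows. Both come from the product
$$
Y\Bigl(\frac1{N-1}\Bigr)X\Bigl(\frac11\Bigr)\,
Y\Bigl(\frac1{N-2}\Bigr)X\Bigl(\frac12\Bigr)\cdots
Y\Bigl(\frac11\Bigr)X\Bigl(\frac1{N-1}\Bigr)
$$
formed from two noncommutative power series. To pass from $N$ to $N+1$, one
exchanges the factors in each pair and adds a factor at each end. A single
substitution performs all the exchanges, and this expresses the product in
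multiple harmonic sums with integer coefficients. Building $X$ and $Y$ from
linear polynomials gives (A). Building them from quadratic polynomials gives
(B), because $(p+q)^2\equiv p^2+q^2\pmod 2$.

Statement (A) is a theorem of Hirose, Maesaka, Seki and Watanabe \cite{HMSW},
whose proof also uses a recursion in $N$ for finite sums. We reprove it here.
We know of no earlier statement of (B), although the two steps have Lie algebra
counterparts in \cite{O,W}. The plan of finding generators of
$\Lambda_n/2\Lambda_n$ is that of \cite{Hi,S}. The comparison of Riemann sums of
\eqref{eq:integral} with multiple harmonic sums, and estimates like
Lemma~\ref{lem:zero}, come from \cite{MSW}. Exchanging factors by
refactorization is a standard device for discrete integrable systems
\cite{MV,Bo}, and Lemma~\ref{lem:factor} is the usual recursive Birkhoff
factorization, as in \cite{CK}.

Section~\ref{sec:product} expands the product for general $X$ and $Y$.
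Sections~\ref{sec:linear} and \ref{sec:quadratic}, which are independent of each
other, prove (A) and (B). Section~\ref{sec:main} deduces the Main Theorem.

\section{Products associated to multiple harmonic sums}
\label{sec:product}

\subsection{Factorization of series}

All our alphabets consist of letters of positive integral weight, with
finitely many letters of each weight. A \emph{series} is a possibly infinite
linear combination of words, with coefficients in a commutative ring. Series
are multiplied by concatenation, and those with constant term $1$ are
invertible. We write $\langle f,w\rangle$ for the coefficient of the word $w$ in
$f$, and $[f,g]=fg-gf$. Maps defined on words are extended linearly to series.
Congruences are coefficientwise.

Let $p,q$ be indeterminates and put
$$
u=\frac1p,\qquad v=\frac1q,\qquad t=\frac1{p+q},\qquad
S=\Z[t,u,v]\subset\Q(p,q).
$$
Repeated use of the identity
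\begin{equation}
\label{eq:uv}
uv=t(u+v)
\end{equation}
shows that the elements $1,u^i,v^j$ ($i,j\geq1$) span $S$ over $\Z[t]$, and that
the $u^i,v^j$ span the ideal $I=uS+vS$. These elements are linearly independent
over $\Z[t]$, by uniqueness of partial fractions in $p$ over $\Q(t)$. Thus
\begin{equation}
\label{eq:split}
S=\Z[t]\oplus I,\qquad I=u\Z[t,u]\oplus v\Z[t,v],
\end{equation}
and a congruence in $S$ modulo an element of $\Z[t]$ can be read coordinate by
coordinate in this basis.

Call a series over $S$ \emph{normalized} if its constant term is $1$ and its
other coefficients lie in $I$. A \emph{factorization} of $M$ is an equality
$M=QP$ in which $P$ and $Q$ are normalized, $P$ has coefficients in $\Z[t,u]$,
and $Q$ has coefficients in $\Z[t,v]$.

\begin{lemma}
\label{lem:factor}
Every normalized series has a unique factorization. If two normalized series
are congruent modulo $\delta\in\Z[t]$, then so are their corresponding factors.
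\end{lemma}

\begin{proof}
Let a subscript $k$ denote the part of weight $k$. The equation $M=QP$ says
\begin{equation}
\label{eq:recursion}
P_k+Q_k=M_k-\sum_{0<i<k}Q_iP_{k-i}\qquad(k\geq1).
\end{equation}
Inductively, the right side is known and has coefficients in $I$. By
\eqref{eq:split} there is exactly one solution $P_k,Q_k$. The projections in
\eqref{eq:split} are $\Z[t]$-linear, so the same induction proves the second
assertion.
\end{proof}

\subsection{Expansion of the product}

Let $U$ be the ring of series over $\Z$ in letters $x_k,y_k$ of weight $k$
($k\geq 1$), and put
$$
X(u)=1+\sum_{k\geq1}x_ku^k,\qquad Y(v)=1+\sum_{k\geq1}y_kv^k.
$$
By Lemma~\ref{lem:factor}, there are unique series $x_k',y_k'$ over $\Z[t]$ for
which
\begin{equation}
\label{eq:exchange}
X(u)Y(v)=\Bigl(1+\sum_{k\geq1}y_k'v^k\Bigr)\Bigl(1+\sum_{k\geq1}x_k'u^k\Bigr)
\end{equation}
is a factorization. Let $\sigma$ be the substitution $x_k\mapsto x_k'$,
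$y_k\mapsto y_k'$. It involves $t$, but neither $u$ nor $v$.

In $X(u)Y(v)$, the coefficient of a word of weight $n$ is homogeneous of degree
$n$ in $t,u,v$. By \eqref{eq:uv} and \eqref{eq:recursion}, this also holds for
the two factors in \eqref{eq:exchange}. Hence the coefficients of $t^j$ in
$x_k'$ and $y_k'$ have weight $k+j$. Furthermore $[X(u),Y(v)]$ is divisible by
$uv$, hence by $t$, so Lemma~\ref{lem:factor} shows that $\sigma$ is the identity
modulo $t$. Therefore the formula
\begin{equation}
\label{eq:T}
T(f)=Y(t)\,\sigma(f)\,X(t)=f+\sum_{k\geq1}t^k\,T_k(f)
\end{equation}
defines linear maps $T_k:U\to U$, and $T_k$ raises the weight by $k$. For an
index $\bk$ of weight $n$, set
$$
\tau(\bk)=T_{k_l}\cdots T_{k_1}(1).
$$
This is an integral linear combination of words of weight $n$.

For $N\geq 1$ consider the following series over $\Q$, where $i$ increases from
left to right:
$$
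F_N=\prod_{i=1}^{N-1}Y\Bigl(\frac1{N-i}\Bigr)X\Bigl(\frac1i\Bigr).
$$

\begin{proposition}
\label{prop:expansion}
We have $F_N=\sum_{\bk}\zeta_N(\bk)\,\tau(\bk)$, the sum being over all indices.
\end{proposition}

\begin{proof}
Regrouping the factors gives
$$
F_{N+1}=Y\Bigl(\frac1N\Bigr)
\Biggl(\,\prod_{i=1}^{N-1}X\Bigl(\frac1i\Bigr)Y\Bigl(\frac1{N-i}\Bigr)\Biggr)
X\Bigl(\frac1N\Bigr).
$$
Apply \eqref{eq:exchange} at $(p,q)=(i,N-i)$. Here $t=1/N$ for every $i$, so the
middle product is $\sigma(F_N)$ evaluated at $t=1/N$. Thus
$$
F_{N+1}=\Bigl(1+\sum_{k\geq1}\frac{T_k}{N^k}\Bigr)F_N.
$$
Iterating from $F_1=1$ and expanding gives the formula.
\end{proof}

\section{Linear factors and indices without ones}
\label{sec:linear}

\begin{theorem}[Hirose--Maesaka--Seki--Watanabe]
\label{thm:A}
The group $\Lambda_n$ is generated by the values $\zeta(\bk)$ of weight $n$ with
all $k_i\geq 2$.
\end{theorem}

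\subsection{Computation of the substitution}

Let $R$ be the ring of series over $\Z$ in letters $x,y$ of weight $1$. Define a
ring homomorphism $\pi:U\to R$ by $\pi(x_k)=x^k$ and $\pi(y_k)=y^k$, so that
$$
\pi X(u)=(1-xu)^{-1},\qquad \pi Y(v)=(1-yv)^{-1}.
$$

\begin{proposition}
\label{prop:linear}
If some entry of $\bk$ equals $1$, then $\pi\tau(\bk)$ lies in $J=xR+Ry$.
\end{proposition}

\begin{proof}
The equation
\begin{equation}
\label{eq:c}
c=t\bigl((x+c)(y+c)-yx\bigr)
\end{equation}
determines, weight by weight, a series $c$ over $\Z[t]$ without constant term.
Put $x'=x+c$ and $y'=y+c$. By \eqref{eq:uv} and \eqref{eq:c},
$$
(1-x'u)(1-y'v)-(1-yv)(1-xu)=uv(x'y'-yx)-(u+v)c=0.
$$
Taking inverses, we see that $(1-y'v)^{-1}(1-x'u)^{-1}$ is the factorization of
$\pi X(u)\,\pi Y(v)$. By uniqueness it is the image of \eqref{eq:exchange} under
$\pi$, so $\pi(x_k')=(x')^k$ and $\pi(y_k')=(y')^k$. For $f\in U$ and
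$g=\pi(f)$, this gives
\begin{equation}
\label{eq:Tlinear}
\pi T(f)=(1-ty)^{-1}\,g(x',y')\,(1-tx)^{-1}.
\end{equation}

We draw two consequences. First, $c\equiv t[x,y]\pmod{t^2}$ and
$[x,y]=[x-y,x]=[x-y,y]$. Hence $g(x',y')\equiv g+t[x-y,g]\pmod{t^2}$, and
$$
\pi T_1(f)=yg+[x-y,g]+gx=xg+gy\in J
$$
for every $f$. Second, \eqref{eq:c} can be written as $x'(1-ty')=(1-ty)x$, and
also as $(1-tx')y'=y(1-tx)$. That is,
$$
(1-ty)^{-1}x'=x(1-ty')^{-1},\qquad y'(1-tx)^{-1}=(1-tx')^{-1}y.
$$
By \eqref{eq:Tlinear}, it follows that $\pi(f)\in J$ implies $\pi T_k(f)\in J$
for all $k$. The two consequences together prove the proposition.
\end{proof}

\subsection{Passage to the limit}

\begin{lemma}
\label{lem:riemann}
Let $w=e_1\cdots e_n$ be the word attached to a nonempty admissible index $\bk$.
Then $\langle\pi F_N,w\rangle\to\zeta(\bk)$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Let $\omega(s)$ be the integrand in \eqref{eq:integral}. Expanding the product
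gives the Riemann sum
$$
\langle\pi F_N,w\rangle=N^{-n}\sum_{i}\omega(i/N),
$$
where $i$ runs over the tuples $0<i_1\leq\cdots\leq i_n<N$ with $i_j<i_{j+1}$
whenever $e_je_{j+1}=xy$. For such $i$, the cell
$D_i=\{s\in\Delta_n\mid\lceil Ns_j\rceil=i_j\text{ for all }j\}$ has volume at
least $N^{-n}/n!$, and exactly $N^{-n}$ if the $i_j$ are distinct. The sum is the
integral of the function $\phi_N$ equal to $N^{-n}\omega(i/N)/\vol(D_i)$ on each
$D_i$ and to $0$ elsewhere. We have $\phi_N\to\omega$ pointwise on $\Delta_n$.
On $D_i$ we have $i_j/N\geq s_j$ and $1-i_j/N\geq(1-s_j)/2$, so
$0\leq\phi_N\leq2^nn!\,\omega$. The lemma follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\bk$ and $w$ be as in Lemma~\ref{lem:riemann}. By
Proposition~\ref{prop:expansion},
$$
\langle\pi F_N,w\rangle=\sum_{\bm}\langle\pi\tau(\bm),w\rangle\,\zeta_N(\bm),
$$
where $\bm$ runs over the indices of weight $n$ and the coefficients are
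integers independent of $N$. The word $w$ begins with $y$ and ends with $x$, so
it occurs in no element of $J$. By Proposition~\ref{prop:linear}, only indices
with all entries at least $2$ contribute. Now let $N\to\infty$.
\end{proof}

\section{Quadratic factors and divisibility by two}
\label{sec:quadratic}

\begin{theorem}
\label{thm:B}
Let $\bk$ be an index of weight $n$ with all $k_i\geq2$ and some $k_i\geq4$.
Then $\zeta(\bk)\in2\Lambda_n$.
\end{theorem}

\subsection{Computation of the substitution modulo $2t^2$}

In this section $R$ is the ring of series over $\Z$ in letters $a,b$ of weight
$2$ and $z$ of weight $1$. Put
$$
A(v)=1-zv+av^2,\qquad B(u)=1-zu-bu^2,\qquad C=1-zt+(a-b)t^2.
$$
Then $B(u)^{-1}=\sum_{k\geq0}h_ku^k$, where $h_k$ is the sum of all words of
weight $k$ in $z$ and $b$. We set $h_{-1}=0$. Define a ring homomorphism
$\rho:U\to R$ by
$$
\rho X(u)=B(u)^{-1},\qquad \rho Y(v)=A(v).
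$$
Explicitly, $\rho(x_k)=h_k$, $\rho(y_1)=-z$, $\rho(y_2)=a$, and $\rho(y_k)=0$ for
$k\geq3$. In particular $\rho$ preserves the weight.

\begin{proposition}
\label{prop:quadratic}
If $\bk$ is not admissible, then $\rho\tau(\bk)=0$. For every index $\bk$,
$$
\rho\tau(\bk)\equiv ah_{k_1-2}\,ah_{k_2-2}\cdots ah_{k_l-2}\pmod{2R+bR}.
$$
\end{proposition}

\begin{proof}
Write $A=A(v)$ and $B=B(u)$. Since $t^{-1}=u^{-1}+v^{-1}$, we have
$$
\frac{C}{t^2}=\frac{A}{v^2}+\frac{B}{u^2}+\frac{2}{uv}
$$
as series over $\Q(p,q)$. The expression $EB^{-1}A-AB^{-1}E$ is linear in $E$
and vanishes for $E=A$ and for $E=B$. Hence
$$
CB^{-1}A-AB^{-1}C=\frac{2t^2}{uv}\,[B^{-1},A]
=2t^2\Bigl[\frac{B^{-1}-1}{u},\frac{A-1}{v}\Bigr].
$$
The last commutator has coefficients in $S$, so
$$
B^{-1}A\equiv(C^{-1}AC)(C^{-1}B^{-1}C)\pmod{2t^2}.
$$
The right side is written as a factorization, and the factorization of the
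left side is the image of \eqref{eq:exchange} under $\rho$. By
Lemma~\ref{lem:factor}, the congruence
$\rho\sigma(f)\equiv C^{-1}\rho(f)C\pmod{2t^2}$ holds when $f$ is a letter, and
therefore for all $f\in U$. Since $A(t)=C+bt^2$ and $C=B(t)+at^2$, the
definition \eqref{eq:T} gives
\begin{align*}
\rho T(f)&\equiv A(t)C^{-1}\,\rho(f)\,CB(t)^{-1}\\
&=(1+t^2bC^{-1})\,\rho(f)\,\Bigl(1+\sum_{k\geq2}t^kah_{k-2}\Bigr)\pmod{2t^2}.
\end{align*}
The coefficient of $t$ shows that $\rho T_1(f)=0$ for all $f$, which proves the
first assertion. The coefficient of $t^k$ shows that
$$
\rho T_k(f)\equiv\rho(f)\,ah_{k-2}\pmod{2R+bR}\qquad(k\geq1).
$$
As $2R+bR$ is a right ideal, the second assertion follows by induction on $l$.
\end{proof}

\subsection{Passage to the limit}

\begin{lemma}
\label{lem:zero}
Let $w$ be a word in $a,b,z$ which begins with $a$ and contains $b$. Then
$\langle\rho F_N,w\rangle\to0$ as $N\to\infty$.
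\end{lemma}

\begin{proof}
There are finitely many words $W$ in the $x_k,y_k$ such that $w$ occurs in
$\rho(W)$. It suffices to show that $\langle F_N,W\rangle\to0$ for each of them.
Such a word begins with $y_2$, and has a letter $x_k$ with $k\geq2$ in some
position $\nu$.

If $W$ has $r$ letters, then $\langle F_N,W\rangle$ is a sum of products over
certain tuples $0<i_1\leq\cdots\leq i_r<N$. The $j$-th factor is $i_j^{-k}$ if
the $j$-th letter is $x_k$, and $(N-i_j)^{-k}$ if it is $y_k$. Take out of each
product the factor
$$
\frac{1}{(N-i_1)\,i_\nu}\leq\frac{1}{(N-i_1)\,i_1}\leq\frac1{N-1}.
$$
Each of the $r$ denominators keeps an exponent at least $1$. Summing over the
$i_j$ independently, we get $0\leq\langle F_N,W\rangle\leq(1+\log N)^r/(N-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For each $i$ choose a word $w_i$ of weight $k_i-2$ in $z$ and $b$. Since some
$k_i\geq4$, we can arrange that some $w_i$ contains $b$. Put
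$w=aw_1\cdots aw_l$. By Proposition~\ref{prop:expansion},
$$
\langle\rho F_N,w\rangle=\sum_{\bm}\gamma(\bm)\,\zeta_N(\bm),
\qquad \gamma(\bm)=\langle\rho\tau(\bm),w\rangle\in\Z,
$$
where $\bm=(m_1,\dots,m_s)$ runs over the indices of weight $n$.

The word $w$ does not begin with $b$. Cutting it at the letters $a$, we see
that its coefficient in $ah_{m_1-2}\cdots ah_{m_s-2}$ is $1$ if $\bm=\bk$ and $0$
otherwise. By Proposition~\ref{prop:quadratic}, $\gamma(\bm)$ is therefore odd
exactly when $\bm=\bk$, and it is zero unless $\bm$ is admissible. Letting
$N\to\infty$ and using Lemma~\ref{lem:zero}, we obtain
$$
\sum_{\bm\ \text{admissible}}\gamma(\bm)\,\zeta(\bm)=0.
$$
Hence $\zeta(\bk)\in2\Lambda_n$.
\end{proof}

\begin{remark}
In weight $4$, the word $yyxx$ in Section~\ref{sec:linear} gives
$\zeta(1,3)=\zeta(4)-\zeta(2,2)$, and the word $ab$ in this section gives
$\zeta(4)=4\zeta(1,3)$. In weight $5$, the word $abz$ gives
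$$
\zeta(5)=2\zeta(2,3)+2\zeta(3,2)-2\zeta(1,2,2)-4\zeta(1,1,3).
$$
\end{remark}

\section{Proof of Main Theorem}
\label{sec:main}

Let $\mathcal H_n$ be the set of indices of weight $n$ with all entries in
$\{2,3\}$, and let $\Lambda_n'\subset\Lambda_n$ be the subgroup generated by their
values. Theorems~\ref{thm:A} and \ref{thm:B} give
$$
\Lambda_n=\Lambda_n'+2\Lambda_n.
$$
So the finitely generated abelian group $G=\Lambda_n/\Lambda_n'$ satisfies
$G=2G$, which means that it is finite of odd order. Consequently the values
$\zeta(\bk)$ with $\bk\in\mathcal H_n$ span $L_n$ over $\Q$. Finally,
$$
\sum_{n\geq0}\#\mathcal H_n\,t^n=\sum_{l\geq0}(t^2+t^3)^l=\frac1{1-t^2-t^3},
$$
so $\dim_{\Q}L_n\leq\#\mathcal H_n=d_n$. \qed

\begin{remark}
The argument also reproves Brown's spanning theorem for real multiple zeta
values \cite{Br}. Since $G$ has odd order, it gives Hirose's refinement
\cite{Hi} that odd denominators suffice. It does not address the motivic and
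formal statements of those papers.
\end{remark}

\end{document}
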